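# A short proof of the Bakić–Hanzer theorem on the p-adic theta correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakić and Hanzer determined the first occurrence and all theta lifts of every irreducible representation of a p-adic classical group, in terms of the tempered case. We give a short proof of their full theorem. When the segments of a standard module are ordered by their left endpoints, Kudla's filtration shows that every lift to a smaller group is obtained by shortening some ladder of segments. Howe duality, the conservation relation and a descent on one integer then identify the ladder and give non-vanishing.

## 1. Introduction

**Previous results.** Howe duality is due to Waldspurger [W] and Gan–Takeda [GT], and the conservation relation to Sun–Zhu [SZ]. Muić [Mu] described the lifts of discrete series for symplectic–orthogonal pairs. Atobe and Gan [AG] described the lifts of all tempered representations, and Bakić [B] treated generic representations of symplectic and even orthogonal groups.

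The general case is the theorem of Bakić and Hanzer [BH1, Theorems 5.5 and 6.1]; see also the journal article [BH2]. I know of no proof other than theirs. Numbered references below are to [BH1].

Their proof has three main parts.

- It rearranges the standard module into a non-standard induced representation, and proves by a Jacquet module induction that the irreducible quotient remains unique (Proposition 3.6).
- It controls the ladders in the quotients of modifications of this representation (Lemma 3.8).
- It determines, by nested inductions, which constituent of a big theta lift to a larger group contributes (Lemmas 6.3–6.6).

**What is new.** The theorem is that of Bakić and Hanzer. The contribution here is a proof that needs none of these three parts, and no separate proof of the first occurrence formula. It has three steps.

1. Kudla's filtration changes only the right endpoints of segments. So a standard module ordered by *left* endpoints stays standard. Hence every lift to a smaller group is obtained by cutting some ladder (§5).
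2. Cutting the *greedy* ladder is an injective operation. Its values all occur in the correspondence, by step 1 for the companion tower and the conservation relation (§6).
3. The greedy cut has strictly smaller height than any other cut. By descent, it is the theta lift (§7).

As in [BH1], the tempered case [AG] is an input; the theorem is stated in terms of it. No result of [BH1] or [BH2] is used. The only irreducibility result needed for general linear groups is that unlinked segments commute. Unitary groups are covered by the same argument.

**Borrowed ideas.** The greedy ladder comes from the Mœglin–Waldspurger algorithm [MW], as noted in [BH1]. Lemma 1 is a known consequence of Kudla's filtration ([B, Corollary 3.7], [BH1, Corollary 4.7]), reproved here. Lemma 2 is a version of Langlands' leading exponent argument. The sign change in Lemma 3 is suggested by [BH1, Lemma 5.3]. That paper also uses conservation to turn vanishing into non-vanishing.

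## 2. Notation and statement

### Dual pairs

We use the setting of [AG, §§2–3], including its local Langlands correspondence. Thus $F$ is a nonarchimedean local field of characteristic $0$, and $E$ is $F$ or a quadratic extension. Fix Witt towers $\mathcal W=(W_n)$ and $\mathcal V=(V_m)$ of $(-\epsilon)$-Hermitian and $\epsilon$-Hermitian spaces over $E$. Fix an additive character and splitting characters $\chi_V,\chi_W$. The resulting pairs are symplectic–even orthogonal, metaplectic–odd orthogonal (in either order), or unitary. Put $\epsilon_0=\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise.

Let $\pi$ be an irreducible representation of the group of $W_n$. Write $\Theta_l(\pi)$ and $\theta_l(\pi)$ for its big and small lifts to $V_m$, where
$$l=n-m+\epsilon_0$$
is the *level*. They are zero if there is no such $V_m$. All levels have the same parity, and $\kappa\in\{1,2\}$ denotes the number of that parity. The letters $i,j,l$ always denote levels. We use the same notation for lifts from $\mathcal V$ to $\mathcal W$.

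Write $\theta'_l$ for the lift to the companion tower. If the source group is orthogonal, this means $\theta'_l(\pi)=\theta_l(\pi\otimes\det)$. The two towers are arbitrary, so every statement below also holds for $\theta'$, and with $\mathcal V$ and $\mathcal W$ interchanged.

Let $l(\pi)$ be the largest $l$ for which $\theta_l(\pi)$ or $\theta'_l(\pi)$ is nonzero. By conservation, $l(\pi)\ge-1$. If $l(\pi)\geq0$, exactly one tower attains it. That is the *going-down* tower, and the other is the *going-up* tower.

We absorb the splitting characters into the notation. On the $\mathcal W$ side, $A\rtimes X$ means $\chi_VA\rtimes X$, and $L$-parameters are twisted by $\chi_V^{-1}$. On the $\mathcal V$ side we use $\chi_W$. For tempered $\tau$, let $\phi_\tau$ be the twisted parameter. Let $\mu_j(\tau)$ be the multiplicity in $\phi_\tau$ of $S_j$, the $j$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$.

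### Segments

A segment $\Delta$ determines an essentially square-integrable representation $\delta(\Delta)$. We call $\Delta$ *positive* if this representation has positive central exponent.

A segment *precedes* another if they are linked and it begins earlier. An ordering of a multisegment $\mathfrak m$ is *standard* if no segment precedes a later one. Since unlinked segments commute [Z], the product $\lambda(\mathfrak m)$ of the $\delta(\Delta)$ is the same for all standard orderings. Every irreducible representation is the unique irreducible quotient $L(\mathfrak m;\tau)$ of $\lambda(\mathfrak m)\rtimes\tau$, for a unique multiset $\mathfrak m$ of positive segments and a unique tempered $\tau$.

The symbol $[c,d]$ always denotes the segment $\{|\cdot|_E^c,\dots,|\cdot|_E^d\}$ with $c,d\in\frac{\kappa-1}2+\mathbb Z$. Such segments are said to be *on the line*. The segment $[d+1,d]$ is empty. A nonempty $[c,d]$ is positive exactly when $c+d\ge1$.

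To *cut* $[c,d]$ is to replace it by $[c,d-1]$. Cutting a positive segment gives a positive or empty segment, except for the *critical* segments
$$B_b=[1-b,b],\qquad b\ge1 .$$

### Ladders

Let $\pi=L(\mathfrak m;\tau)$, let $l\ge0$, and put $k=\frac{l-1}2$. A *ladder* in $\mathfrak m$ with top $k$ and bottom $b$ is a sequence of segments of $\mathfrak m$, called rungs,
$$\Lambda=([x_d,d])_{d=b,b+1,\dots,k},\qquad x_b<x_{b+1}<\dots<x_k .$$
We allow the empty ladder, for which $b=k+1$. In all cases $2b-1\ge0$.

By positivity, a critical segment can only be the bottom rung. Call $\Lambda$ *critical* if it has a critical rung, and *ordinary* otherwise. Call $\Lambda$ *admissible* if

- $\theta_{2b-1}(\tau)\ne0$, and
- $\mu_{2b-1}(\tau)$ is odd when $\Lambda$ is critical.

Let $\mathfrak m^\Lambda$ be obtained from $\mathfrak m$ by cutting each rung and discarding any resulting empty or non-positive segment. For admissible $\Lambda$, put
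$$\tau^\Lambda=\begin{cases}\theta_{2b-1}(\tau)&\text{if }\Lambda\text{ is ordinary},\\ \theta_{2b+1}\big(L(B_b;\tau)\big)&\text{if }\Lambda\text{ is critical}.\end{cases}$$
This is nonzero and tempered, by (T1) and Lemma 3 below.

The *greedy ladder* $\Gamma=([c_d,d])$ with top $k$ is defined as follows. Put $c_{k+1}=+\infty$. For $d=k,k-1,\dots$, let $c_d$ be the largest $c<c_{d+1}$ with $[c,d]\in\mathfrak m$. Stop when there is none.

### The theorem

**Theorem** (Bakić–Hanzer). *Let $\pi=L(\mathfrak m;\tau)$ and $l_0=l(\tau)$.*

**(A) First occurrence.** *Consider the ladders in $\mathfrak m$ with bottom $\frac{l_0+1}2$. Exclude the critical ones if $l_0>0$ and $\mu_{l_0}(\tau)$ is even. Let $f$ be the greatest number of rungs of such a ladder, with $f=0$ if there is none. Then $l(\pi)=l_0+2f$. If $l_0\ge0$, then $\pi$ and $\tau$ have the same going-down tower.*

**(B) Non-negative levels.** *Let $l\ge0$, and let $\Gamma$ be the greedy ladder with top $\frac{l-1}2$. Then $\theta_l(\pi)\neq0$ if and only if $\Gamma$ is admissible. In that case*
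$$\theta_l(\pi)=L(\mathfrak m^\Gamma;\tau^\Gamma).$$

**(C) Negative levels.** *Let $l>0$ and $k=\frac{l-1}2$, and suppose $\theta_{-l}(\pi)\ne0$.*

*(C1) If $\mathcal V$ is the going-down tower, or if $l_0=-1$, then*
$$\theta_{-l}(\pi)=L\Big(\mathfrak m+\sum_{d=(3-\kappa)/2}^{k}[d,d]\,;\ \theta_{\kappa-2}(\tau)\Big).$$

*(C2) Suppose $\mathcal V$ is the going-up tower. Put $a=\frac{l_0+1}2$ and write $\theta_{-l_0-2}(\tau)=L(\mathfrak p;\tau_1)$. If $l_0=0$ or $\mu_{l_0}(\tau)$ is odd, then $\mathfrak p$ is empty; put $c_a=-\infty$. Otherwise $\mathfrak p=B_a$; put $c_a=1-a$. Define*
$$c_{d+1}=\min\big(\{c>c_d:[c,d]\in\mathfrak m\}\cup\{d+1\}\big),\qquad d=a,\dots,k-1. \tag{1}$$
*Let $\mathfrak m^+$ be obtained from $\mathfrak m$ by replacing each of the possibly empty segments $[c_{d+1},d]$ by $[c_{d+1},d+1]$. Then*
$$\theta_{-l}(\pi)=L(\mathfrak m^++\mathfrak p;\tau_1).$$

Part (A) is [BH1, Theorem 5.5]. Parts (B), (C1) and (C2) are the three parts of [BH1, Theorem 6.1]. The greedy ladder is their longest ladder of minimal widths, by (5) below. Similarly, (1) selects their longest and widest ladder starting at $a$, padded with empty segments. Indeed, any ladder $([x_d,d])_{d\ge a}$ with $x_a>c_a$ satisfies $x_d\ge c_{d+1}$, by induction on $d$.

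In the second case of (C2), rule (1) never lengthens a copy of $B_a$. This is the same exclusion as in (A). It is not repeated in the wording of [BH1, Theorem 6.1(3)], but part (1) of that theorem forces it.

## 3. Results used

Besides the Langlands classification, second adjointness, Casselman's criterion and the geometric lemma, we use the following.

**(F1) Howe duality** [K, W, GT]. The representation $\Theta_l(\pi)$ has finite length. If it is nonzero, $\theta_l(\pi)$ is its unique irreducible quotient. For irreducible $\pi$ and $\sigma$, we have $\theta_l(\pi)=\sigma$ if and only if $\theta_{-l}(\sigma)=\pi$.

**(F2) Tower property and conservation** [K, SZ]. If $\theta_l(\pi)\ne0$, then $\theta_{l-2}(\pi)\ne0$. For every $l$, exactly one of $\theta_{-l}(\pi)$ and $\theta'_l(\pi)$ is nonzero.

**(F3) Kudla's filtration** ([K], [Mu, Corollary 3.2], [AG, Theorem 5.1 and Proposition 5.2]). Let $\delta(\Delta)$ be a representation of $\mathrm{GL}_q(E)$, and let $*$ denote the conjugate dual. Let $\omega$ be the Weil representation of level $l$. Its Jacquet module $R(\omega)$ along the maximal parabolic with factor $\mathrm{GL}_q(E)$ has a filtration with quotients $J^0,\dots,J^q$, from top to bottom. For irreducible $\pi_0$, the smooth part of $\operatorname{Hom}(J^s,\chi_V\delta(\Delta)^*\otimes\pi_0)$ is the contragredient of
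$$\begin{cases}\delta(\Delta)\rtimes\Theta_l(\pi_0)&\text{if }s=q,\\ \delta([c,\tfrac{l-3}2])\rtimes\Theta_{l-2}(\pi_0)&\text{if }s=q-1\text{ and }\Delta=[c,\tfrac{l-1}2],\\ 0&\text{otherwise.}\end{cases}$$
The hypothesis $l>0$ in [AG, Proposition 5.2] plays no role in this computation; compare [Mu] and [AG, Corollary 5.3]. We meet the middle case only for $l>0$.

The remaining facts concern a tempered representation $\tau$.

**(T1)** [AG, Proposition 5.5]. For $j\ge-1$, all irreducible subquotients of $\Theta_j(\tau)$ are tempered.

**(T2)** [AG, Theorem 4.1]. Let $j>0$.

- (a) If $\theta_j(\tau)\ne0$, then $\mu_i(\tau)$ is odd for all levels $0<i<j$.
- (b) Suppose that $\mu_i(\tau)$ is odd for all levels $0<i<j$, that $\mu_j(\tau)$ is even and positive, and that $\theta_{j-2}(\tau)\ne0$ if $j\ge2$. Let $\tau^\sharp$ be obtained from $\tau$ by reversing the sign of the component group character at $S_j$, keeping all other data. Then exactly one of $\theta_j(\tau)$ and $\theta_j(\tau^\sharp)$ is nonzero.

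In (b), $\tau^\sharp$ is a representation of the same group because $\mu_j(\tau)$ is even. The statement says that only one condition of [AG, Theorem 4.1] remains, and that it prescribes the sign at $S_j$. This is the alternating condition for $j\ge3$, the initial condition for $j=2$, and the choice of going-down tower for $j=1$.

**(T3)** [AG, Theorems 4.3 and 4.5].

- (a) If $j>0$ and $\theta_j(\tau)\ne0$, then its parameter is $\phi_\tau-S_j$.
- (b) Let $j=2b-1\ge0$ and suppose $\theta_{-j-2}(\tau)=L(\mathfrak p;\tau_1)\ne0$.
  - If $\theta_{-j}(\tau)\ne0$, then $[b,b]\in\mathfrak p$.
  - If $\theta_{-j}(\tau)=0$, and $j=0$ or $\mu_j(\tau)$ is odd, then $\mathfrak p$ is empty.
  - If $\theta_{-j}(\tau)=0$, $j>0$ and $\mu_j(\tau)$ is even, then $\mathfrak p=B_b$ and $\phi_{\tau_1}=\phi_\tau-S_j$.

**(T4)** [AG, §3 and Appendix B]. Each $L$-packet is finite. If $j=2b-1>0$ and $\mu_j(\tau)>0$, then $\delta([1-b,b-1])\rtimes\tau$ is irreducible and tempered. It has parameter $\phi_\tau+2S_j$ and the same component group character as $\tau$, and it determines $\tau$.

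## 4. Three lemmas

Throughout, $A$ denotes a possibly empty product of representations $\delta(\Delta)$.

**Lemma 1 (peeling).** *Let $\pi,\pi_0,\sigma$ be irreducible. Suppose that $\delta(\Delta)\rtimes\pi_0\twoheadrightarrow\pi$ and $A\rtimes\Theta_l(\pi)\twoheadrightarrow\sigma$. Then either*
$$A\times\delta(\Delta)\rtimes\Theta_l(\pi_0)\twoheadrightarrow\sigma,$$
*or $\Delta=[c,\frac{l-1}2]$ for some $c$ and*
$$A\times\delta([c,\tfrac{l-3}2])\rtimes\Theta_{l-2}(\pi_0)\twoheadrightarrow\sigma .$$

*Proof.* The MVW involution gives $\pi\hookrightarrow\delta(\Delta)^*\rtimes\pi_0$ [AG, Lemma 2.2]. By Frobenius reciprocity,
$$\Theta_l(\pi)^\vee=\operatorname{Hom}(\omega,\pi)_\infty\hookrightarrow\operatorname{Hom}\big(R(\omega),\chi_V\delta(\Delta)^*\otimes\pi_0\big)_\infty .$$
Use the left exactness of Hom and dualize. We find that $\Theta_l(\pi)$ has a two-step filtration whose pieces are quotients of the two representations in (F3). The second piece is zero unless $\Delta=[c,\frac{l-1}2]$. Now apply the exact functor $A\rtimes-$. An irreducible quotient of an extension is a quotient of one of its two pieces. ∎

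Suppose a representation of $\mathrm{GL}_q(E)$ has a central character of absolute value $|\cdot|_E^e$. Define its *weight* to be $w=(e,-q)\in\mathbb R^2$, and order weights lexicographically. Weights add under $\times$. Write $w(\mathfrak m)=w(\lambda(\mathfrak m))$, and likewise $e(\mathfrak m)$. Positive segments have positive weight, and
$$w(B_b)=(b,-2b)<(b,-1)=w([b,b])\qquad(b\ge1). \tag{2}$$

The next lemma lets us pass from big lifts to small lifts without knowing the other constituents.

**Lemma 2 (weights).** *Let $X$ have finite length and a unique irreducible quotient $L(\mathfrak p;\tau_1)$. If $A\rtimes X\twoheadrightarrow L(\mathfrak m;\tau)$, then*
$$w(A)+w(\mathfrak p)\le w(\mathfrak m),$$
*and equality implies $\tau_1=\tau$.*

*Proof.* Put $\pi=L(\mathfrak m;\tau)$. Let $\bar r$ be the sum of the Jacquet functors for the opposite maximal parabolics, including the whole group.

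Second adjointness gives a nonzero map $A\otimes X\to\bar r(\pi)$. An irreducible quotient of its image has the form $A_1\otimes L(\mathfrak p;\tau_1)$, with $w(A_1)=w(A)$. Likewise, $\bar r(L(\mathfrak p;\tau_1))$ has a constituent $A_2\otimes\tau_1$ with $w(A_2)=w(\mathfrak p)$. By transitivity and exactness, $\bar r(\lambda(\mathfrak m)\rtimes\tau)$ has an irreducible constituent $C\otimes\tau_1$ with
$$w(C)=w(A)+w(\mathfrak p).$$

We apply the geometric lemma in Tadić's form ([T], [MT], [HM]). Each $\Delta\in\mathfrak m$ splits into three consecutive, possibly empty pieces $\Delta^1,\Delta^2,\Delta^3$, in increasing order. There is also a constituent $C_0\otimes\tau_0$ of $\bar r(\tau)$, such that $C\otimes\tau_1$ is a constituent of
$$\Big(\prod_\Delta\big(\delta(\Delta^1)\times\delta(\Delta^3)^*\big)\times C_0\Big)\otimes\Big(\prod_\Delta\delta(\Delta^2)\rtimes\tau_0\Big).$$
Hence
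$$e(\mathfrak m)-e(C)=\sum_\Delta\big(e(\Delta^2\cup\Delta^3)+e(\Delta^3)\big)-e(C_0).$$
A nonempty final piece of a positive segment is positive, and $e(C_0)\le0$ by Casselman's criterion. So $e(C)\le e(\mathfrak m)$, and equality forces $\Delta^1=\Delta$ for every $\Delta$.

In that case $w(C)=w(\mathfrak m)+(0,-q_0)$, where $C_0$ is a representation of $\mathrm{GL}_{q_0}(E)$. Thus $w(C)\le w(\mathfrak m)$. Equality gives $q_0=0$, and so $\tau_1=\tau_0=\tau$. ∎

**Lemma 3 (one critical segment).** *Let $\tau$ be tempered and let $j=2b-1>0$. The following are equivalent:*

1. *$\theta_{j+2}(L(B_b;\tau))$ is nonzero and tempered;*
2. *$\theta_j(\tau)\ne0$ and $\mu_j(\tau)$ is odd.*

*When they hold, $\mu_j\big(\theta_{j+2}(L(B_b;\tau))\big)$ is even.*

*Proof.* Assume 1, and call the lift $\sigma_0$. Then $\theta_{-j-2}(\sigma_0)=L(B_b;\tau)$. By (T3b), $\mu_j(\sigma_0)$ is even and $\mu_j(\tau)$ is odd. By Lemma 1, $\Theta_{j+2}(\tau)$ or $\Theta_j(\tau)$ is nonzero. In either case $\theta_j(\tau)\neq0$.

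For the converse, fix $\phi$ containing $S_j$ with odd multiplicity. Let $\mathcal B$ be the finite set of tempered $\tau$ in the tower $\mathcal W$ with $\phi_\tau=\phi$ and $\theta_j(\tau)\ne0$. It suffices to construct an injection $\mathcal B\to\mathcal B$ whose values satisfy 1, since such a map is onto.

Given $\tau\in\mathcal B$, let $\tilde\tau=\delta([1-b,b-1])\rtimes\tau$, as in (T4). Conservation gives $\theta'_{-j}(\tau)=0$. Since $b-1\ne-b$, Lemma 1 gives $\theta'_{-j}(\tilde\tau)=0$. Hence $\xi=\theta_j(\tilde\tau)$ is nonzero. It is tempered with parameter $\phi+S_j$.

Since $\theta_{-j}(\xi)=\tilde\tau$, we have $\theta'_j(\xi)=0$. If $j\ge2$, then $\theta_{2-j}(\xi)=0$ by (T3b), because $\tilde\tau$ is tempered. So $\theta'_{j-2}(\xi)\ne0$ in that case. Also $\mu_i(\xi)=\mu_i(\tau)$ is odd for $0<i<j$, by (T2a). Therefore (T2b) gives $\theta'_j(\xi^\sharp)\ne0$. On the other hand, $\theta'_{j+2}(\xi^\sharp)=0$ by (T2a), because $\mu_j(\xi^\sharp)$ is even.

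By conservation, $\theta_{-j}(\xi^\sharp)=0$ and $\theta_{-j-2}(\xi^\sharp)\ne0$. So (T3b) gives
$$\theta_{-j-2}(\xi^\sharp)=L(B_b;\tau_1),\qquad \phi_{\tau_1}=\phi .$$
Then $\tau_1$ satisfies 1, and so it lies in $\mathcal B$ by the first paragraph. Each of the maps $\tau\mapsto\tilde\tau\mapsto\xi\mapsto\xi^\sharp\mapsto\tau_1$ is injective. ∎

## 5. Every lift is a ladder cut

**Proposition 4.** *Let $\pi=L(\mathfrak m;\tau)$, let $l\ge0$, and suppose $\sigma=\theta_l(\pi)\ne0$. Then $\sigma=L(\mathfrak m^\Lambda;\tau^\Lambda)$ for some admissible ladder $\Lambda$ with top $k=\frac{l-1}2$.*

*Proof.* **Step 1: the multisegment.** List first the segments of $\mathfrak m$ that are off the line, in a standard order. Then list those on the line by *decreasing left endpoint*, breaking ties by *increasing right endpoint*. This ordering is standard.

If $\Delta$ comes first in a standard ordering of $\mathfrak m'$, then $\delta(\Delta)\rtimes L(\mathfrak m'-\Delta;\tau)$ is a nonzero quotient of $\lambda(\mathfrak m')\rtimes\tau$. It therefore maps onto $L(\mathfrak m';\tau)$. So, starting from $\Theta_l(\pi)\twoheadrightarrow\sigma$, we can apply Lemma 1 to the segments one at a time. At each stage we have a surjection
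$$A\rtimes\Theta_{l'}\big(L(\mathfrak m';\tau)\big)\twoheadrightarrow\sigma, \tag{3}$$
where $\mathfrak m'$ consists of the remaining segments. The next segment is appended to $A$, either whole or cut. It can be cut only if it is on the line and ends at $\frac{l'-1}2$. A cut lowers the level by $2$.

We make one adjustment to the order. Suppose that the next segment is a critical $B_b$ and the current level is $2b+1$. Then we postpone all copies of $B_b$ to the end. Every other remaining segment has left endpoint at most $1-b$. By positivity it contains $B_b$ and ends above $b$. So the order stays standard, and none of those other segments is cut.

The segments that get cut end at $k,k-1,\dots,b$, in that order, for some $b\le k+1$. Their left endpoints decrease, and they decrease strictly by the rule for ties. So they form a ladder $\Lambda$, and the final level is $2b-1\ge0$.

The factors of the final $A$ are again in a standard order. This is because cutting does not change left endpoints, and a postponed segment, cut or not, is contained in every segment it was moved past. If $\Lambda$ is critical, the factor $\delta([1-b,b-1])$ is followed only by copies of $\delta(B_b)$, with which it commutes. Thus
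$$\lambda(\mathfrak m^\Lambda)\rtimes X\twoheadrightarrow\sigma,\qquad X=\begin{cases}\Theta_{2b-1}(\tau)&\text{if }\Lambda\text{ is ordinary},\\ \delta([1-b,b-1])\rtimes\Theta_{2b-1}(\tau)&\text{if }\Lambda\text{ is critical}.\end{cases}$$
In particular $\theta_{2b-1}(\tau)\neq0$. By (T1), all constituents of $X$ are tempered. Hence $\sigma=L(\mathfrak m^\Lambda;\sigma_0)$ for one of these constituents $\sigma_0$.

**Step 2: the tempered part, for ordinary $\Lambda$.** Here $\Lambda$ is admissible. The equality case of Lemma 2, with $X=\Theta_{2b-1}(\tau)$, gives $\sigma_0=\theta_{2b-1}(\tau)$.

**Step 3: the tempered part, for critical $\Lambda$.** Put $B=B_b$ and $j=2b-1$. By Lemma 3, it suffices to prove that $\theta_{j+2}(L(B;\tau))=\sigma_0$.

Just before $B$ is cut, (3) reads
$$A\rtimes\Theta_{j+2}\big(L(hB;\tau)\big)\twoheadrightarrow\sigma,$$
where $h\ge1$ and $w(\mathfrak m^\Lambda)=w(A)+(h-1)w(B)$. By Step 1, the multisegment of $\theta_{j+2}(L(hB;\tau))$ is $hB$ or $(h-1)B$. Lemma 2 excludes the first possibility, and its equality case gives
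$$\theta_{j+2}\big(L(hB;\tau)\big)=L\big((h-1)B;\sigma_0\big).$$
If $h=1$, we are done.

If $h\ge2$, read this correspondence backwards and peel at level $-j-2$. At that level $B$ cannot be cut. After $h-2$ steps and $h-1$ steps, respectively, we get
$$\theta_{-j-2}\big(L(B;\sigma_0)\big)\ne0,\qquad \delta(B)^{\times(h-1)}\rtimes\Theta_{-j-2}(\sigma_0)\twoheadrightarrow L(hB;\tau).$$
Write $\theta_{-j-2}(\sigma_0)=L(\mathfrak p;\tau_1)$. Lemma 2 gives $w(\mathfrak p)\le w(B)$, so $[b,b]\notin\mathfrak p$ by (2). Hence $\theta_{-j}(\sigma_0)=0$ by (T3b).

Conservation now gives $\theta'_j(\sigma_0)\ne0$ and $\theta'_{j+2}(L(B;\sigma_0))=0$. By Lemma 3, $\mu_j(\sigma_0)$ is even. So $\mathfrak p=B$ by (T3b), and the equality case of Lemma 2 gives $\tau_1=\tau$. Thus $\theta_{-j-2}(\sigma_0)=L(B;\tau)$, as required. ∎

## 6. The greedy cut

Fix $l\ge0$ and put $k=\frac{l-1}2$. Let $\pi=L(\mathfrak m;\tau)$ have greedy ladder $\Gamma=([c_d,d])_{b\le d\le k}$. Put $c_{k+1}=+\infty$ and $c_{b-1}=-\infty$. Then, for $b-1\le d\le k$,
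$$\text{neither }\mathfrak m\text{ nor }\mathfrak m^\Gamma\text{ contains a segment }[c,d]\text{ with }c_d<c<c_{d+1}. \tag{4}$$
For $\mathfrak m$, this is the definition of $\Gamma$. It follows for $\mathfrak m^\Gamma$ because the only possible new segment ending at $d$ is $[c_{d+1},d]$.

Define the *height* of a multisegment by summing over its segments on the line, with multiplicity:
$$\operatorname{ht}(\mathfrak m)=\sum_{[c,d]\in\mathfrak m}\ \sum_{y=c}^{d}\max(c+y,0)\ \in\mathbb Z_{\ge0}.$$
Cutting a positive segment $[c,d]$ lowers the height by $c+d\ge1$. The segments discarded in forming $\mathfrak m^\Lambda$ have height $0$. The height of an irreducible representation is defined to be that of its multisegment.

**Lemma 5.** *Suppose $\mathfrak m$ has an admissible ladder $\Lambda$ with top $k$. Then $\Gamma$ is admissible, and $\operatorname{ht}(\mathfrak m^\Gamma)<\operatorname{ht}(\mathfrak m^\Lambda)$ unless $\Lambda=\Gamma$.*

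*Proof.* Write $\Lambda=([x_d,d])_{b'\le d\le k}$. If $d\ge b-1$ and $x_d<c_{d+1}$, then $x_d\le c_d$ by (4). The next rung down, if there is one, then has $x_{d-1}<c_d$. Descend from $d=k$. Since $c_{b-1}=-\infty$, we obtain
$$b\le b',\qquad x_d\le c_d\quad(b'\le d\le k). \tag{5}$$
Therefore $\sum_{d=b}^k(c_d+d)\ge\sum_{d=b'}^k(x_d+d)$, with equality only if $\Lambda=\Gamma$. This proves the statement on heights.

The tower property gives $\theta_{2b-1}(\tau)\ne0$. Suppose $\Gamma$ is critical. If $b<b'$, then $\mu_{2b-1}(\tau)$ is odd by (T2a). If $b=b'$, then $1-b\le x_b\le c_b=1-b$. So $\Lambda$ is critical, and again $\mu_{2b-1}(\tau)$ is odd. ∎

Let $\mathcal X$ be the set of irreducible representations, of all the groups in the tower $\mathcal W$, whose greedy ladder with top $k$ is admissible. For $\pi\in\mathcal X$, put
$$\Phi(\pi)=L(\mathfrak m^\Gamma;\tau^\Gamma).$$

**Lemma 6.** *The map $\Phi$ is injective, and $\theta_{-l}(\Phi(\pi))\ne0$ for every $\pi\in\mathcal X$.*

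*Proof.* Put $\mathfrak n=\mathfrak m^\Gamma$ and $\sigma_0=\tau^\Gamma$. Define $a\le k$ by the first column below. The other two columns follow from the definitions and (F1).

| $\Gamma$ | $a$ | $c_a$ | $\theta_{-(2a+1)}(\sigma_0)$ |
|---|---|---|---|
| ordinary | $b-1$ | $-\infty$ | $\tau$ |
| critical | $b$ | $1-a$ | $L(B_a;\tau)$ |

*Injectivity.* Neither representation in the last column has a one-point segment in its multisegment. By (T3b) and the tower property, $2a+1$ is therefore the least level $j\ge0$ with $\theta_{-j}(\sigma_0)\ne0$. So $\sigma_0$ determines $a$, the row of the table, $c_a$ and $\tau$.

For $a\le d<k$, the cut rung $[c_{d+1},d]$ belongs to $\mathfrak n$ or is empty. Hence, by (4),
$$c_{d+1}=\min\big(\{c>c_d:[c,d]\in\mathfrak n\}\cup\{d+1\}\big). \tag{6}$$
This recovers $\Gamma$. We then recover $\mathfrak m$ from $\mathfrak n$ by lengthening each $[c_{d+1},d]$ to $[c_{d+1},d+1]$, and by adding $B_a$ in the critical case.

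*Non-vanishing.* Suppose that $\theta_{-l}(\Phi(\pi))=0$. Then $\theta'_l(\Phi(\pi))\ne0$. By Proposition 4, $\mathfrak n$ has a ladder $([x_d,d])_{b'\le d\le k}$ that is admissible for $\sigma_0$ and $\theta'$. In particular $\theta'_{2b'-1}(\sigma_0)\ne0$. But $\theta'_{2a+1}(\sigma_0)=0$, by the table and conservation. Hence $b'\le a$, and the ladder has a rung $[x_a,a]$.

We claim that $x_a>c_a$. This is clear if $\Gamma$ is ordinary. If $\Gamma$ is critical, the only alternative is $[x_a,a]=B_a$. That rung would be the bottom one, and admissibility would make $\mu_{2a-1}(\sigma_0)$ odd. This contradicts the last assertion of Lemma 3.

By (4), $x_d>c_d$ implies $x_d\ge c_{d+1}$. If $d<k$, it follows that $x_{d+1}>c_{d+1}$. Ascending from $d=a$, we reach $x_k\ge c_{k+1}=+\infty$, which is absurd. ∎

## 7. Proof of the theorem

### Part (B)

We first prove the following, by induction on the height of $\sigma$:
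$$\theta_l(\pi)=\sigma\ne0\quad\Longrightarrow\quad\pi\in\mathcal X\ \text{ and }\ \Phi(\pi)=\sigma. \tag{7}$$
By Proposition 4 and Lemma 5, $\pi\in\mathcal X$, and either $\Phi(\pi)=\sigma$ or $\operatorname{ht}\Phi(\pi)<\operatorname{ht}\sigma$.

Suppose the latter. By Lemma 6, $\Phi(\pi)=\theta_l(\pi_1)$ for some irreducible $\pi_1$. The induction hypothesis gives $\pi_1\in\mathcal X$ and $\Phi(\pi_1)=\Phi(\pi)$. Since $\Phi$ is injective, $\pi_1=\pi$. So $\sigma=\Phi(\pi)$, a contradiction. This proves (7).

Conversely, let $\pi\in\mathcal X$. By Lemma 6, $\Phi(\pi)=\theta_l(\pi_1)$ for some $\pi_1$. By (7), $\Phi(\pi_1)=\Phi(\pi)$. Hence $\pi_1=\pi$, and $\theta_l(\pi)\ne0$.

### Part (A)

By (B) and Lemma 5, for $l\ge0$ we have $\theta_l(\pi)\ne0$ exactly when $\mathfrak m$ has an admissible ladder with top $\frac{l-1}2$.

On a tower where $\tau$ has no lift of level $\ge0$, no ladder is admissible. So $\pi$ has no such lift either. If $l_0=-1$, this applies to both towers and gives $l(\pi)=-1$. In that case $f=0$, since no positive segment ends at $0$. If $l_0\ge0$, it applies to the going-up tower of $\tau$.

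Now let $l_0\geq0$ and consider the going-down tower of $\tau$. Put $b_0=\frac{l_0+1}2$. For $l=l_0$, the empty ladder is admissible. For $l>l_0$, an admissible ladder has bottom $b\le b_0$. If $b<b_0$, its rung ending at $b_0$ is not critical. Deleting the lower rungs then leaves an admissible ladder with bottom $b_0$.

The admissible ladders with bottom $b_0$ are exactly those described in (A). One with top $\frac{l-1}2$ has $\frac{l-l_0}2$ rungs. Hence $l(\pi)=l_0+2f$.

### Part (C)

Let $\Pi=\theta_{-l}(\pi)\ne0$. Then $\theta_l(\Pi)=\pi$. By (B), with the towers interchanged, $\pi=\Phi(\Pi)$. So $\Pi$ is given by the inversion procedure in the proof of Lemma 6, applied with $(\mathfrak n,\sigma_0)=(\mathfrak m,\tau)$. In that procedure, $2a+1$ is the least level $j\ge0$ with $\theta_{-j}(\tau)\ne0$.

In case (C1), this level is $2-\kappa$, so $a=\frac{1-\kappa}2\le0$. The lift $\theta_{\kappa-2}(\tau)$ is tempered by (T1), so we are in the ordinary row of the table. No positive segment ends at $a$. Hence (6) gives $c_{a+1}=a+1$, and then $c_d=d$ for all $a<d\le k$. This is the formula in (C1).

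In case (C2), conservation shows that this level is $l_0+2$, so $a=\frac{l_0+1}2$. By (T3b), we are in the ordinary row if $l_0=0$ or $\mu_{l_0}(\tau)$ is odd, and in the critical row otherwise. Rule (6) is then rule (1), and the procedure gives $\Pi=L(\mathfrak m^++\mathfrak p;\tau_1)$. ∎
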